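\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.09in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\renewcommand{\phi}{\varphi}

\title[Toral eigenfunctions along hypersurfaces]{A short proof of the equidistribution of toral eigenfunctions along hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the quantum variance bound of Hezari and Rivi\`ere for toral eigenfunctions restricted to a hypersurface with nonvanishing principal curvatures. It uses Bessel's inequality, Poisson summation and integration by parts, and it needs neither stationary phase nor the geometry of numbers. We also show that one nonzero principal curvature at each point is enough.
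\end{abstract}

\maketitle

\section{Introduction}

Consider a closed Riemannian manifold of dimension $d\geq 2$, a smooth hypersurface $\Sigma$ in it, and an $L^2$-normalized Laplace eigenfunction $\psi$ of frequency $\lambda$. The general bound $\|\psi\|_{L^2(\Sigma)}=\mathcal O(\lambda^{1/4})$ of Burq, G\'erard and Tzvetkov~\cite{BGT07} is sharp, but most eigenfunctions are far from attaining it. For instance, when the geodesic flow is ergodic and $\Sigma$ satisfies an asymmetry condition, almost all elements of an eigenbasis equidistribute along $\Sigma$, by the theorems of Toth--Zelditch~\cite{ToZe13} and Dyatlov--Zworski~\cite{DyZw13}.

On the flat torus, arithmetic takes the place of ergodicity. Bourgain and Rudnick~\cite{BoRu12} bounded $\|\psi\|_{L^2(\Sigma)}$ above and below at high frequency, for curved real analytic hypersurfaces in dimensions $2$ and $3$. Recent preprints extend the upper bound to the paraboloid in dimension $4$~\cite{De26} and to hypersurfaces with nonvanishing principal curvatures in all dimensions~\cite{GZZ26}. These results control the size of every restriction, whereas equidistribution concerns the limit of almost all of them. Equidistribution in the whole torus is due to Marklof and Rudnick~\cite{MaRu12}, with rates in~\cite{HeRi17,LeRu17}. Along a curved hypersurface it was established by Hezari and Rivi\`ere~\cite{HeRi20}, who showed that the quantum variance is $\mathcal O(\lambda^{-1}(\log\lambda)^2)$.

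Their proof first bounds the variance of a smooth observable by averaging along the Schr\"odinger flow. It then calls on two outside results. One is the count of lattice points on a hyperplane by Lester and Rudnick~\cite[Lemma~2.3]{LeRu17}, which rests on work of Schmidt~\cite{Sch95} in the geometry of numbers. The other is Littman's stationary phase estimate for the Fourier transform of the surface measure~\cite{Li63}, which is brought in after regularizing that measure.

The aim of this note is to prove their theorem without these tools. The variance is at most a sum of squared Fourier coefficients $|\widehat\nu(n)|^2$ over pairs of orthogonal integer vectors $(n,m)$. In~\cite{HeRi20} one fixes $n$, estimates its coefficient and counts the vectors $m$. We sum in the other order and keep only a congruence from the orthogonality relation. It is then enough to know the total Fourier mass of a residue class. Poisson summation expresses this mass through integrals whose phases have no critical point.

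\section{Statement of the main results}

We work on $\IT^d=\IR^d/(2\pi\IZ)^d$, $d\geq 2$, with the volume normalized to be $1$. Let $(\psi_j)_{j\geq1}$ be any orthonormal basis of $L^2(\IT^d)$ with $-\Delta\psi_j=\lambda_j^2\psi_j$, and let $N(\lambda)$ be the number of $j$ with $\lambda_j\leq\lambda$. For a finite complex measure $\nu$ on $\IT^d$, we put $\widehat\nu(n)=\int e^{-in\cdot x}d\nu(x)$ and
$$V(\nu,\lambda):=\frac1{N(\lambda)}\sum_{j:\lambda_j\leq\lambda}\left|\int_{\IT^d}|\psi_j|^2d\nu-\nu(\IT^d)\right|^2 .$$
A hypersurface $\Sigma\subset\IT^d$ is always smooth, compact, embedded and without boundary, and $\sigma$ denotes its induced measure. Statements of~\cite{HeRi20} are numbered as in the arXiv version.

\subsection{Equidistribution along hypersurfaces}

The following is the main theorem of Hezari and Rivi\`ere, including their refinement for $d\geq3$~\cite[Th.~2.1 and Rem.~3.3]{HeRi20}.

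\begin{theo}\label{t:main}
Assume that no principal curvature of $\Sigma$ vanishes at any point, and let $a\in\mathcal C^\infty(\IT^d)$. There is a constant $C$, depending only on $\Sigma$ and $a$, such that, for every basis $(\psi_j)_{j\geq 1}$ and every $\lambda\geq2$,
$$V(a\sigma,\lambda)\leq C\,\frac{(\log\lambda)^2}{\lambda}.$$
If $d\geq3$, then $(\log\lambda)^2$ can be replaced by $\log\lambda$.
\end{theo}

The whole proof is in Section~\ref{s:proof}. By the usual extraction argument, the theorem gives $|\psi_j|^2\sigma\rightharpoonup\sigma$ along a subsequence of density one~\cite[Cor.~2.2]{HeRi20}.

\subsection{Two complements}

The next two statements play no role in the proof of Theorem~\ref{t:main}. They follow from small variations on it, given in Section~\ref{s:complements}. The first is the general variance estimate~\cite[Th.~2.4]{HeRi20}, from which Hezari and Rivi\`ere deduce their theorem. We state it directly for measures.

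\begin{prop}\label{p:general}
There is a constant $C_d$ such that, for every finite complex measure $\nu$, every basis and every $\lambda>0$,
$$V(\nu,\lambda)\leq\frac{C_d}{\lambda}\sum_{1\leq\|n\|\leq2\lambda}\frac{\gcd(n)}{\|n\|}\,|\widehat\nu(n)|^2,$$
where $\gcd(n)$ is the greatest common divisor of the coordinates of $n\in\IZ^d$.
\end{prop}

The second weakens the curvature assumption. We have not seen it stated before.

\begin{theo}\label{t:rank}
Assume that at least $r\geq1$ principal curvatures are nonzero at each point of $\Sigma$, and let $a\in\mathcal C^\infty(\IT^d)$. Then $V(a\sigma,\lambda)=\mathcal O(\lambda^{-1}(\log\lambda)^2)$ for $\lambda\geq2$, uniformly in the basis. If $r\geq2$, then $V(a\sigma,\lambda)=\mathcal O(\lambda^{-1}\log\lambda)$.
\end{theo}

Some curvature is necessary. In a basis built from sines and cosines in $x_d$, asymptotically half of the eigenfunctions vanish on $\{x_d=0\}$.

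\section{Proof of the variance estimate}\label{s:proof}

We write vectors as $n=(n',n_d)$, with $n'$ of length $d-1$. Constants never depend on $\lambda$ or on the basis. By counting the lattice points in a cube inscribed in the ball of radius $\lambda$, we have
\begin{equation}\label{e:weyl}
N(\lambda)\geq(\lambda/\sqrt d)^d .
\end{equation}

\subsection{Bessel's inequality}

Set
$$\mathcal P_\lambda:=\big\{(n,m)\in\IZ^d\times\IZ^d:\ n\neq0,\ n\cdot m=0,\ \|n\|\leq2\lambda,\ \|m\|\leq2\lambda\big\}.$$

\begin{lemm}\label{l:bessel}
For every finite complex measure $\nu$,
$$N(\lambda)V(\nu,\lambda)\leq T(\nu,\lambda):=\sum_{(n,m)\in\mathcal P_\lambda}|\widehat\nu(n)|^2 .$$
\end{lemm}

\begin{proof}
Write $\psi_j=\sum_{\|k\|=\lambda_j}c_j(k)e^{ik\cdot x}$, and let $E$ be the set of pairs $(k,l)$ of integer vectors with $\|k\|=\|l\|\leq\lambda$. For $\lambda_j\leq\lambda$, the vectors $u_j(k,l)=\overline{c_j(k)}c_j(l)$ are supported in $E$. They are orthonormal in $\ell^2(E)$, since $\langle u_i,u_j\rangle=|\langle\psi_i,\psi_j\rangle|^2$. Define $w\in\ell^2(E)$ by $w(k,l)=\widehat\nu(l-k)$ for $k\neq l$, and $w(k,k)=0$. Expanding $|\psi_j|^2$ gives
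$$\int_{\IT^d}|\psi_j|^2d\nu-\nu(\IT^d)=\langle w,u_j\rangle .$$
Thus $N(\lambda)V(\nu,\lambda)\leq\|w\|^2$ by Bessel's inequality. Finally, $(k,l)\mapsto(l-k,l+k)$ maps the pairs of $E$ with $k\neq l$ injectively into $\mathcal P_\lambda$.
\end{proof}

\begin{rema}
This is the familiar Hilbert--Schmidt bound on the variance. It is essentially~\cite[Prop.~3.2]{HeRi20}, where it is obtained by time averaging. A direct argument for first moments appears in~\cite[Lemmas~2.1 and~2.2]{LeRu17}.
\end{rema}

\subsection{Fourier mass of a residue class}\label{ss:class}

The quantity $T(\nu,\lambda)^{1/2}$ is a seminorm in $\nu$, and it is unchanged when the coordinates are permuted. After a partition of unity, we may therefore replace $a\sigma$ by a measure $\nu$ of the form
$$\int_{\IT^d} f\,d\nu=\int_Uf(y,\phi(y))\,b(y)\,dy .$$
Here $U\subset\IR^{d-1}$ is a small open ball centered at some point $y_0$, the real function $\phi$ is smooth near $\overline U$, and $b\in\mathcal C_c^\infty(U)$. The second fundamental form of the graph is a nonzero multiple of the Hessian $\phi''$, so $\|\phi''(y_0)t\|\geq2\kappa\|t\|$ for some $\kappa>0$ and all $t$. We choose the balls so small that $\|\phi''-\phi''(y_0)\|\leq\kappa$ on $U$. Then
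\begin{equation}\label{e:curv}
\|\nabla\phi(y+t)-\nabla\phi(y)\|\geq\kappa\|t\|\qquad\text{whenever } y,\,y+t\in U .
\end{equation}
This is our only use of curvature.

\begin{lemm}\label{l:class}
There is a constant $C$ such that, for every integer $q\neq0$ and every $u\in\IZ^{d-1}$,
$$\sum_{n'\in u+q\IZ^{d-1}}|\widehat\nu(n',q)|^2\leq\frac{C}{|q|^{d-1}} .$$
\end{lemm}

\begin{proof}
The number $\widehat\nu(n',q)$ is the Euclidean Fourier transform of $be^{-iq\phi}$ at $n'$. Hence $|\widehat\nu(n',q)|^2$ is the Fourier transform at $n'$ of the smooth, compactly supported function
$$R_q(t):=\int e^{-iq(\phi(y+t)-\phi(y))}\,b(y+t)\overline{b(y)}\,dy .$$
By Poisson summation, the sum in the statement equals
$$\left(\frac{2\pi}{|q|}\right)^{d-1}\sum_{p\in\IZ^{d-1}}e^{-2\pi i\,u\cdot p/q}\,R_q(2\pi p/q).$$
It is therefore enough to show that, uniformly in $q$,
\begin{equation}\label{e:decay}
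|R_q(2\pi p/q)|\leq C(1+\|p\|)^{-d}.
\end{equation}
For $p=0$ this is clear. For $p\neq0$, let $t=2\pi p/q$ and $\theta(y)=q(\phi(y+t)-\phi(y))$. On $U\cap(U-t)$ we have $\|\nabla\theta\|\geq2\pi\kappa\|p\|$ by~\eqref{e:curv}, and each derivative of $\theta$ is $\mathcal O(\|p\|)$ by the mean value theorem. So the vector field $X=\nabla\theta/\|\nabla\theta\|^2$ and each of its derivatives are $\mathcal O(\|p\|^{-1})$. The amplitude $b(y+t)\overline{b(y)}$ is compactly supported in $U\cap(U-t)$, with derivatives bounded independently of $t$. As $e^{-i\theta}=iX\cdot\nabla e^{-i\theta}$, integrating by parts $d$ times gives~\eqref{e:decay}.
\end{proof}

\begin{rema}
Squaring an oscillatory integral and integrating by parts in the difference of the phases is a classical device; see~\cite[Ch.~8, \S2]{StSh11}. Here the differences are sampled on the grid $\frac{2\pi}{q}\IZ^{d-1}$, whose mesh cancels the large parameter $q$.
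\end{rema}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:end}

Let $\nu$ be as in paragraph~\ref{ss:class}. We split $T(\nu,\lambda)$ according to the value of $q=n_d$.

Suppose first that $q=0$. Since $n\neq0$, the relation $n\cdot m=0$ determines one coordinate of $m$ from the others, which leaves at most $(4\lambda+1)^{d-1}$ choices of $m$. The numbers $\widehat\nu(n',0)=\widehat b(n')$ are square summable. These terms therefore contribute $\mathcal O(\lambda^{d-1})$.

Now fix $q\neq0$ and $m'$, and write $g=\gcd(m',q)$ and $|q|=gh$. The relation $n'\cdot m'+qm_d=0$ determines $m_d$ from $n'$, and it forces
$$n'\cdot m'\equiv0\pmod q .$$
The homomorphism $n'\mapsto n'\cdot m'$ from $(\IZ/q\IZ)^{d-1}$ to $\IZ/q\IZ$ has image generated by $g$, hence of order $h$. Thus $n'$ lies in one of $|q|^{d-1}/h$ residue classes. By Lemma~\ref{l:class}, the terms with this $q$ and this $m'$ contribute at most $C/h$.

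It remains to sum over $q$ and $m'$. Given $1\leq g,h\leq2\lambda$, we have $q=\pm gh$ and $m'\in g\IZ^{d-1}$, and there are at most $(4\lambda/g+1)^{d-1}\leq(6\lambda/g)^{d-1}$ such $m'$ with $\|m'\|\leq2\lambda$. Altogether,
$$T(\nu,\lambda)\leq C\lambda^{d-1}\Bigg(\sum_{1\leq g\leq2\lambda}\frac1{g^{d-1}}\Bigg)\Bigg(\sum_{1\leq h\leq2\lambda}\frac1h\Bigg).$$
The sum over $h$ is $\mathcal O(\log\lambda)$. The sum over $g$ is $\mathcal O(\log\lambda)$ if $d=2$ and is bounded if $d\geq3$. Lemma~\ref{l:bessel} and~\eqref{e:weyl} complete the proof. \qed

\begin{rema}
Sorting by $g$ is the counterpart of the decomposition into primitive vectors in~\cite{LeRu17,HeRi20}. There it is applied to the difference $n$ of two frequencies, and here to $(m',n_d)$.
\end{rema}

\section{General measures and fewer curvatures}\label{s:complements}

Both complements come from exchanging the roles of $n'$ and $m'$ in the congruence. Fix $n=(n',q)$ with $q\neq0$ and $\|n\|\leq2\lambda$. As in paragraph~\ref{ss:end}, if $(n,m)\in\mathcal P_\lambda$, then $m$ is determined by $m'$, and $m'$ lies in one of $|q|^{d-2}\gcd(n)$ classes modulo $q$. Each class contains at most $(6\lambda/|q|)^{d-1}$ vectors of norm at most $2\lambda$. Hence
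\begin{equation}\label{e:count}
\big|\{m:(n,m)\in\mathcal P_\lambda\}\big|\leq(6\lambda)^{d-1}\frac{\gcd(n)}{|q|}.
\end{equation}
This is an elementary form of~\cite[Lemma~2.3]{LeRu17}.

\begin{proof}[Proof of Proposition~\ref{p:general}]
By symmetry, any nonzero coordinate of $n$ can serve as $q$ in~\eqref{e:count}. Choose one with $|q|\geq\|n\|/\sqrt d$, and apply Lemma~\ref{l:bessel} and~\eqref{e:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Localize as in paragraph~\ref{ss:class}, with $U$ of diameter less than $2\pi$. After permuting the coordinates of $y$, the first $r$ columns of $\phi''(y_0)$ are independent. For $U$ small enough, \eqref{e:curv} then holds for $t\in\IR^r\times\{0\}$, and so~\eqref{e:decay} holds for $p\in\IZ^r\times\{0\}$.

Let $q\neq0$, let $g\geq1$ divide $q$, and set $\Lambda_g=g\IZ^r\times\IZ^{d-1-r}$. Since $R_q(t)=0$ for $\|t\|\geq2\pi$, Poisson summation gives
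$$\sum_{n'\in\Lambda_g}|\widehat\nu(n',q)|^2=\frac{(2\pi)^{d-1}}{g^r}\sum_{p\in\IZ^r\times\{0\}}R_q(2\pi p/g)\leq\frac C{g^r}.$$
In the last step we used~\eqref{e:decay} at the integer vectors $qp/g$.

Now sort the vectors $n=(n',q)$ with $q\neq0$ by $g=\gcd(n)$ and $h=|q|/g$, and note that $n'\in\Lambda_g$. By~\eqref{e:count}, their total contribution to $T(\nu,\lambda)$ is at most
$$C\lambda^{d-1}\sum_{1\leq g,h\leq2\lambda}\frac1{g^rh}.$$
The terms with $q=0$ contribute $\mathcal O(\lambda^{d-1})$ as before, and we conclude by Lemma~\ref{l:bessel} and~\eqref{e:weyl}.
\end{proof}

\end{document}
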